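\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Master equations with individual noise on graphs:\\ boundary data and mesh-uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gangbo, Munoz, Wu and Zhang solved the extended mean field game system with individual noise on a finite graph, and its master equation, in the interior of the probability simplex. We replace their positivity estimate by a two-sided bound that is uniform in time and holds for all initial distributions. Under their hypotheses we solve the system from every point of the closed simplex. The solution is unique in their potential setting and under an edgewise coercivity condition. The master field, however, can be unbounded, even for the quadratic logarithmic-mean Hamiltonian. On fine discretizations of $\T^d$ we show that it extends continuously to the closed simplex, obeys a mesh-independent gradient bound, and converges to the continuum master field. This answers their question on the admissibility of the equilibrium jump rates. At mesh size $h$ the rates are nonnegative if neighboring initial masses have ratio at most $c\,h^{-1}\log^2h$, and this order is optimal.
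\end{abstract}

\section{Introduction}

This paper concerns the extended mean field game (MFG) system with individual noise on a finite connected weighted graph $\G$,
\begin{equation}\label{mfg}
\begin{cases}
\dot\phi=H(\rho,\nabla\phi)-\Delta\phi & \text{on }(t,T),\\
\dot\rho=\nabla\cdot B(\rho,\nabla\phi)+\Delta\rho & \text{on }(t,T),\\
\rho(t)=\mu,\qquad \phi(T)=g(\rho(T)),
\end{cases}
\end{equation}
and the master equation for $u(t,\mu)=\phi(t)$,
\begin{equation}\label{master}
\partial_tu+D_\mu u\,[\nabla\cdot B(\mu,\nabla u)+\Delta\mu]=H(\mu,\nabla u)-\Delta u,\qquad u(T,\cdot)=g .
\end{equation}
Gangbo, Munoz, Wu and Zhang \cite{GMWZ} proved that both are well posed for $\mu$ in the interior $\cP_0$ of the probability simplex $\cP$. Their estimates deteriorate as $\mu$ approaches the boundary and as the graph is refined. Mesh-uniform estimates, which their Markov chain interpretation calls for, were left as an open problem \cite[Remark 5.14]{GMWZ}. We address both limitations. Notation and hypotheses are gathered in Sections \ref{sec:notation} and \ref{sec:hyp}, after the statements.

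The guiding example is built on the logarithmic mean $\theta(r,s)=(r-s)/(\log r-\log s)$ of discrete optimal transport \cite{CHLZ,Maas,Mielke}; see \cite{GLL} for its use in mean field games. It is given by
\begin{equation}\label{model}
H_i(\mu,p)=\sum_{j\sim i}\partial_1\theta(\mu_i,\mu_j)\,k_{ij}(p^{ij})-f_i(\mu),\qquad
B^{ij}(\mu,p)=\theta(\mu_i,\mu_j)\,k_{ij}'(p^{ij}),
\end{equation}
with convex functions $k_{ij}$. The coefficient $\partial_1\theta(\mu_i,\mu_j)$ blows up as $\mu_j/\mu_i\to\infty$. Hence $H$ is singular on the boundary of $\cP$, and the first equation of \eqref{mfg} has no comparison principle in general.

This distinguishes \eqref{mfg} from the finite state games of \cite{BaC,CP}, whose jump rates are nonnegative by construction. It also distinguishes it from the monotone discretizations whose continuum limits are studied in \cite{ACC,AP,BeC}. The work closest to ours after \cite{GMWZ} is that of Cui and Dang \cite{CD1,CD2}, who analyze numerical schemes for \eqref{mfg} and \eqref{master} on a fixed graph and on compact subsets of $\cP_0$. Boundary effects for transport without noise are studied in \cite{GLM}.

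We begin with the continuity equation. Theorem 1.1 of \cite{GMWZ} gives $\rho_i(s)\ge c\,\epsilon\,e^{-rs}$ when $\min_i\mu_i>\epsilon$ and the function $\eta$ below vanishes at $0$ and at $\infty$. In fact the density is always comparable to the heat flow.

\begin{theorem}[Sharp interiority]\label{thm:int}
Let $\eta:(0,\infty)\to[0,\infty)$ be bounded, with $\limsup_{r\to\infty}\eta(r)<\sqrt{\omega_{\min}}$. Let $\rho\in C([0,T];\cP)\cap C^1((0,T];\cP_0)$ solve
\begin{equation}\label{cont}
\dot\rho=\nabla\cdot A+\Delta\rho,\qquad \rho(0)=\mu\in\cP,
\end{equation}
where $A(s)\in\bS$ and $|A^{ij}|\le(\rho_i+\rho_j)\,\eta(\rho_j/\rho_i)$ on every edge. Then, with $C$ depending only on $\G$ and $\eta$,
\begin{equation}\label{twosided}
C^{-1}\sum_j\mu_j\,(s\wedge1)^{\dist(i,j)}\le\rho_i(s)\le C\sum_j\mu_j\,(s\wedge1)^{\dist(i,j)},\qquad 0<s\le T .
\end{equation}
\end{theorem}

The threshold $\sqrt{\omega_{\min}}$ cannot be improved (Remark \ref{rem:thr}).

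Our second result extends the solvability of \eqref{mfg} in \cite[Theorem 1.2]{GMWZ} to the closed simplex. A \emph{solution from} $(t,\mu)\in[0,T)\times\cP$ is a pair $(\phi,\rho)\in C^1((t,T];\R^n\times\cP_0)$ that satisfies \eqref{mfg}, the initial condition meaning that $\rho(s)\to\mu$ as $s\downarrow t$.

\begin{theorem}[The MFG system on the closed simplex]\label{thm:closed}
Assume the hypotheses {\rm(H1)--(H3)} of \cite[Theorem 1.2]{GMWZ}.
\begin{enumerate}
\item[(i)] There is a solution from every $(t,\mu)\in[0,T)\times\cP$. Every solution satisfies
\[
-C\Big(\sum_j\mu_j(s-t)^{\dist(i,j)}\Big)^{-1}\le\phi_i(s)\le C,\qquad
\rho_i(s)\ge\underline\rho(s-t),\qquad |\rho(s)-\mu|\le\varpi(s-t).
\]
The constant $C$, the positive nondecreasing function $\underline\rho$ and the modulus of continuity $\varpi$ are independent of $(t,\mu)$.
\item[(ii)] Suppose also that the system is potential in the sense of \cite[Theorem 1.3]{GMWZ}, or that the edgewise coercivity condition {\rm(E)} holds. Then the solution is unique, and $(\phi(s),\rho(s))$ is a continuous function of $(s,t,\mu)$ on $\{0\le t<s\le T\}\times\cP$.
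\end{enumerate}
\end{theorem}

One might expect $u$ itself to extend continuously to $\cP$. This is false already for the basic quadratic model, which satisfies both alternatives in (ii).

\begin{theorem}[An unbounded master field]\label{thm:ex}
On the path $0,1,\dots,33$ with unit weights, take \eqref{model} with $k_{ij}(p)=p^2/2$, $f(\mu)=\mu$ and $g=-(\log T)^2e_{33}$. Let $\mu^\delta\in\cP_0$ be proportional to $(1,\delta,\dots,\delta^{33})$. If $T$ is small enough, then
\[
u_{32}(\delta,\mu^\delta)-u_{33}(\delta,\mu^\delta)\ge e^{-1}(\log\delta)^2\qquad\text{for all }0<\delta\le T .
\]
\end{theorem}

On a fine discrete torus this cannot happen. Set $\cR(\mu)=\max_{i\sim j}\mu_j/\mu_i$, with $\cR=\infty$ on $\cP\setminus\cP_0$.

\begin{theorem}[Mesh-uniform estimates]\label{thm:torus}
Consider \eqref{model} on the discrete torus $\T^d_h$ under hypothesis {\rm(T)}. There are $h_0,C>0$, depending only on $d$, $T$ and the functions $k_a$ and constants in {\rm(T)}, such that the following holds for $h\le h_0$. From every $(t,\mu)\in[0,T)\times\cP$ there is a unique solution, and
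\begin{equation}\label{uniform}
|\phi(s)|+|\nabla\phi(s)|\le C,\qquad \cR(\rho(s))\le C\min\Big\{\cR(\mu),\,1+\frac h{s-t}\Big\},\qquad t<s\le T.
\end{equation}
The solution $u$ of \eqref{master} extends continuously to $[0,T]\times\cP$, and $|u|+|\nabla u|\le C$ there.
\end{theorem}

The limit as $h\to0$ is the second order system on $(0,T)\times\T^d$
\begin{equation}\label{limit}
\begin{cases}
-\partial_s\Phi-\Delta\Phi+\sum_ak_a(x,\partial_a\Phi)=F(x,m(s))+f_0(m(s,x)),\\
\partial_sm-\Delta m-\sum_a\partial_a\big(m\,\partial_pk_a(x,\partial_a\Phi)\big)=0,\\
m(0)=m_0,\qquad\Phi(T,x)=G(x,m(T)).
\end{cases}
\end{equation}
Here a solution is a distributional solution such that $\Phi$ is continuous with bounded spatial gradient, $m\in C([0,T];\cP(\T^d))$, and $m(s)$ has a density for $s>0$.

\begin{theorem}[Continuum limit]\label{thm:limit}
Let the couplings on $\T^d_h$ be as in {\rm(C)}. Let $(\phi^h,\rho^h)$ be the solution from $(0,\mu^h)$, where $\mu^h\to m_0$ weakly in $\cP(\T^d)$.
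\begin{enumerate}
\item[(i)] If $f_0$ is bounded, then \eqref{limit} has a unique solution $(\Phi,m)$. As $h\to0$, $\phi^h\to\Phi$ uniformly, $\partial_a^h\phi^h\to\partial_a\Phi$ locally uniformly on $[0,T)\times\T^d$, and $\rho^h\to m$ in $C([0,T];\cP(\T^d))$. In particular $u^h(0,\mu^h)\to\Phi(0,\cdot)$ uniformly, together with its gradient.
\item[(ii)] Let $f_0$ be unbounded, with $f_0'>0$. Suppose that $\mu^h\in\cP_0$, that $h^{-d}\mu^h$ converges uniformly to a continuous density $m_0$, and that \eqref{limit} has a solution with bounded $m$. Then the same convergences hold, and $(\phi^h,\rho^h)$ satisfies \eqref{uniform} for small $h$.
\end{enumerate}
\end{theorem}

Finally, we consider the Markov chain game. For potential systems with the Hamiltonians of \cite[Example 5.4]{GMWZ}, the optimal velocity is a Nash equilibrium by \cite[Theorem 5.13]{GMWZ}, provided that it is \emph{admissible}. This means that, along the solution from $(0,\mu)$, the jump rates
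\begin{equation}\label{rates}
Q^{ij}=\omega_{ij}+\sqrt{\omega_{ij}}\,\partial_1\theta(\rho_i,\rho_j)\,k'_{ij}\big((\nabla\phi)^{ij}\big),\qquad i\sim j,
\end{equation}
are nonnegative on $[0,T]$. Admissibility on fine tori was conjectured in \cite[Remark 5.14]{GMWZ}. We prove it and find the order of the range of initial data for which it holds.

\begin{theorem}[Admissibility]\label{thm:adm}
In the setting of Theorem \ref{thm:torus} or of Theorem \ref{thm:limit}{\rm(ii)}, there are $c,C>0$ such that, for small $h$, all rates satisfy $Q^{ij}(s)\ge\frac12h^{-2}$
\begin{enumerate}
\item[(i)] for all $s\in[0,T]$, if $\cR(\mu)\le c\,h^{-1}\log^2h$;
\item[(ii)] for all $s\ge Ch^2/\log^2h$, with no condition on $\mu$.
\end{enumerate}
The order in {\rm(i)} is optimal. In the setting of Theorem \ref{thm:limit}{\rm(i)}, take any $m_0$ for which the initial drift $\big(\partial_pk_a(x,\partial_a\Phi(0,x))\big)_a$ is not identically zero. Then there are $C'>0$ and $\mu^h\to m_0$ with $\cR(\mu^h)\le C'h^{-1}\log^2h$ such that, for all small $h$, some rate is negative at $s=0$.
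\end{theorem}

We do not know whether uniqueness from boundary data follows from (H1)--(H3) alone, and we prove no rate of convergence in Theorem \ref{thm:limit}.

Section \ref{sec:int} proves Theorem \ref{thm:int} by placing \eqref{cont} between two linear cooperative systems.

Section \ref{sec:closed} proves Theorems \ref{thm:closed} and \ref{thm:ex}. The main point is to exclude an instantaneous jump of $\rho$ at time $t$. We do so by testing monotonicity against a probability vector built from $\phi$ itself (Lemma \ref{lem:attain}), in the spirit of the local boundedness argument for monotone operators \cite{Roc}. Uniqueness under (E) comes from chaining the Lasry--Lions inequality \cite{LL} along dyadic points of a segment.

Section \ref{sec:torus} proves Theorems \ref{thm:torus} and \ref{thm:limit}. Replacing $\partial_1\theta$ by $\frac12$ gives a monotone scheme, to which we apply a lattice version of the Ishii--Lions method \cite{IL}. The error made in this replacement is controlled after an initial layer by Moser's logarithmic estimate \cite{Mos}. Inside the layer it is at worst of order $(h/s)\log^{-2}(h/s)$, which is just integrable. Section \ref{sec:nash} proves Theorem \ref{thm:adm}.

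\subsection{Notation and preliminaries}\label{sec:notation}

The graph $\G$ is simple and has $n\ge2$ vertices. Its edge set $\bE$ contains both orientations of each edge, and we write $i\sim j$ for $(i,j)\in\bE$. The weights $\omega_{ij}=\omega_{ji}>0$ have minimum $\omega_{\min}$. We write $\dist$ for the combinatorial distance and $D$ for the diameter.

The space $\bS$ of skew-symmetric functions on $\bE$ carries the inner product $(p,q)=\frac12\sum_{\bE}p^{ij}q^{ij}$ and its norm $\|\cdot\|$. On $\R^n$ we use the Euclidean inner product. On both spaces $|\cdot|$ is the maximum norm. Inequalities, products and powers of vectors are taken componentwise. Set
\[
(\nabla v)^{ij}=\sqrt{\omega_{ij}}\,(v_i-v_j),\qquad(\nabla\cdot A)_i=\sum_{j\sim i}\sqrt{\omega_{ij}}\,A^{ji},\qquad\Delta=\nabla\cdot\nabla,\qquad P_s=e^{s\Delta}.
\]
Then $(\nabla\cdot A,v)=-(A,\nabla v)$, and $P_s$ is a symmetric stochastic matrix.

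The logarithmic mean $\theta(r,s)=\int_0^1r^{1-\lambda}s^\lambda\,d\lambda$ is concave and $1$-homogeneous, and lies between $\min(r,s)$ and $(r+s)/2$. We have $\partial_1\theta(r,s)=\vartheta(s/r)$, where
\begin{equation}\label{vartheta}
\vartheta(r)=\int_0^1(1-\lambda)r^\lambda\,d\lambda=\frac{r-1-\log r}{\log^2r}.
\end{equation}
Thus $\vartheta$ is smooth, positive and increasing, $\vartheta(1)=\frac12$, and $\vartheta(r)\sim r/\log^2r$ as $r\to\infty$.

\subsection{Hypotheses and model systems}\label{sec:hyp}

Let $H\in C^1(\cP_0\times\bS;\R^n)$, $B\in C^1(\cP_0\times\bS;\bS)$ and $g\in C^1(\cP;\R^n)$. The hypotheses of \cite[Theorem 1.2]{GMWZ} are the following.
\begin{enumerate}
\item[(H1)] $(B(\mu,p),p)\ge(H(\mu,p),\mu)-C_1$, $\;H_i\ge-C_1$, and $|g|\le C_1$.
\item[(H2)] $|B^{ij}(\mu,p)|\le(\mu_i+\mu_j)\,\mathfrak a(\mu_j/\mu_i,p)$, where $\mathfrak a$ is locally bounded and $\mathfrak a(r,p)\to0$ as $r\to0$ and as $r\to\infty$, locally uniformly in $p$.
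\item[(H3)] $g$ is monotone, and $(D_\mu H[\xi]+D_pH[q],\xi)<(D_\mu B[\xi]+D_pB[q],q)$ for all $(\xi,q)\neq(0,0)$ with $\sum_i\xi_i=0$.
\end{enumerate}
In \cite{GMWZ} they are imposed for $\mu\in(0,1)^n$. This makes no difference, since $H$ and $B$ can be extended homogeneously in $\mu$, with degrees $0$ and $1$. The function $\eta_R=\sup_{\|p\|\le R}\mathfrak a(\cdot,p)$ is bounded and vanishes at $0$ and at $\infty$.

We use the following results of \cite[Theorem 1.2 and Proposition 3.6]{GMWZ}. Under (H1)--(H3), for $\mu\in\cP_0$ the system \eqref{mfg} has a unique classical solution on $[t,T]$. The function $u(t,\mu)=\phi(t)$ is the unique $C^1$ solution of \eqref{master} on $[0,T]\times\cP_0$. After rescaling $[t,T]$ to $[0,1]$, the solution of \eqref{mfg} depends continuously on $(t,\mu)\in[0,T]\times\cP_0$, and equals the constant $(g(\mu),\mu)$ when $t=T$. Every solution in our sense satisfies $\phi(s)=u(s,\rho(s))$ for $s>t$, so for $\mu\in\cP_0$ it is the classical one.

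For $\nu,\bar\nu\in\cP_0$ and $p,\bar p\in\bS$, (H3) gives
\begin{equation}\label{mono}
\mathcal D:=\big(p-\bar p,\,B(\nu,p)-B(\bar\nu,\bar p)\big)-\big(\nu-\bar\nu,\,H(\nu,p)-H(\bar\nu,\bar p)\big)\ge0 .
\end{equation}
On each compact convex subset of $\cP_0\times\bS$ we have $\mathcal D\ge c(|\nu-\bar\nu|^2+|p-\bar p|^2)$ for some $c>0$. Along two solutions, $\frac d{ds}(\phi-\bar\phi,\rho-\bar\rho)=-\mathcal D$. Since $g$ is monotone, this gives the Lasry--Lions inequality
\begin{equation}\label{LL}
\int_s^T\mathcal D\le\big(\phi(s)-\bar\phi(s),\,\rho(s)-\bar\rho(s)\big).
\end{equation}

The edgewise coercivity condition requires no potential structure.
\begin{enumerate}
\item[(E)] There are $\kappa,C_2>0$ and functions $\pi_{ij}(\mu,p)\ge0$ such that
\[
\mu_iH_i\le\sum_{j\sim i}\pi_{ij}+C_2,\qquad(1+\kappa)(\pi_{ij}+\pi_{ji})\le B^{ij}p^{ij}+C_2 .
\]
\end{enumerate}

In \eqref{model} we always assume the following.
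\begin{enumerate}
\item[(M)] $k_{ij}\in C^2(\R)$, $k_{ij}\ge0$, $k_{ij}''>0$ and $k_{ij}(p)=k_{ji}(-p)$. The maps $f,g$ are $C^1$ on $\cP$, $g$ is monotone, and $(Df\,\xi,\xi)>0$ for $\xi\ne0$ with $\sum_i\xi_i=0$.
\end{enumerate}
Then (H1)--(H3) follow from the convexity of $k_{ij}$ and the properties of $\theta$. Suppose in addition that each $k=k_{ij}$ is comparable to $|p|^q$ at infinity, for some $q>1$, as in \cite[Example 5.4]{GMWZ} (where $k_{ij}(p)$ is written $h_{ij}(-p)$). Then $pk'-k=k^*(k')\ge c|p|^q-C$, and (E) holds with $\pi_{ij}=\mu_i\,\partial_1\theta(\mu_i,\mu_j)\,k_{ij}(p^{ij})$.

The discrete torus is $\T^d_h=(h\mathbb Z/\mathbb Z)^d$, where $h=1/N$ and $N\ge3$, with nearest-neighbor edges of weight $h^{-2}$. We denote its vertices by $x,y$, and we set $\partial^h_av(x)=(v(x+he_a)-v(x))/h$ and $\|v\|_1=h^d\sum_x|v(x)|$.
\begin{enumerate}
\item[(T)] For $y=x+he_a$ we have $k_{yx}(p)=k_a(x+\frac h2e_a,p)$. The functions $k_1,\dots,k_d\in C^2(\T^d\times\R)$ are independent of $h$ and satisfy
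\[
k_a\ge0,\qquad\partial_p^2k_a>0,\qquad|\nabla_xk_a|\le C_0(1+|p|^\gamma)\quad\text{for some }\gamma\in[0,3).
\]
The couplings $f=f^h$ and $g=g^h$ are as in (M), and $|f|+|g|+|\nabla g|\le C_0$ on $\cP$.
\end{enumerate}
The growth of $k_a$ in $p$ is otherwise unrestricted, and $f$ needs no spatial regularity. For the continuum limit we take the same $k_a$ and assume the following.
\begin{enumerate}
\item[(C)] The couplings $f_x(\mu)=F(x,\mu)+f_0(h^{-d}\mu_x)$ and $g_x(\mu)=G(x,\mu)$ are as in (M). The functions $F,G$ are continuous on $\T^d\times\cP(\T^d)$ and Lasry--Lions monotone, $G$ is uniformly Lipschitz in $x$, and $f_0\in C^1([0,\infty))$ is nondecreasing.
\end{enumerate}
If $f_0$ is bounded, then (C) implies the bounds on the couplings in (T).

\section{Interiority estimates for the continuity equation}\label{sec:int}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $\dot\rho_i=\sum_{j\sim i}J_{ij}$, where
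\[
J_{ij}=\omega_{ij}(\rho_j-\rho_i)-\sqrt{\omega_{ij}}\,A^{ij}=-J_{ji}.
\]
Choose $\sigma\in(0,1)$ and $r_0$ such that $\eta\le(1-\sigma)\sqrt{\omega_{\min}}$ on $[r_0,\infty)$. If $\rho_j\ge r_0\rho_i$, then $J_{ij}\ge\sigma\omega_{ij}\rho_j-2\omega_{ij}\rho_i$. Otherwise $|A^{ij}|\le(1+r_0)\|\eta\|_\infty\rho_i$. In both cases $J_{ij}\ge\alpha\rho_j-\beta\rho_i$, with $\alpha,\beta>0$ depending only on $\G$ and $\eta$. By antisymmetry, $J_{ij}\le\beta\rho_j$.

If $\mathsf A$ is the adjacency matrix, we obtain $\alpha\mathsf A\rho-n\beta\rho\le\dot\rho\le\beta\mathsf A\rho$. Since $e^{s\mathsf A}$ has nonnegative entries,
\[
e^{-n\beta s}e^{\alpha s\mathsf A}\mu\le\rho(s)\le e^{\beta s\mathsf A}\mu .
\]
The entry $(\mathsf A^l)_{ij}$ vanishes for $l<\dist(i,j)$, is at least $1$ for $l=\dist(i,j)$, and never exceeds $n^l$. This proves \eqref{twosided} for $s\le1$. For $s>1$, the lower bound applied on $[s-1,s]$ gives $C^{-1}\le\rho_i(s)\le1$.
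\end{proof}

\begin{remark}\label{rem:thr}
On two vertices with $\omega_{12}=1$, take $A^{12}=\lambda(\rho_1+\rho_2)$, so that $\eta\equiv\lambda$ and $\dot\rho_1=1-\lambda-2\rho_1$. For $\lambda=1$ the density decays exponentially, and for $\lambda>1$ it vanishes in finite time.
\end{remark}

\section{The extended MFG system on the closed simplex}\label{sec:closed}

We assume (H1)--(H3). In Sections \ref{sec:exist} and \ref{sec:uniq}, constants depend only on $\G,H,B,g,T$ and on their subscripts. Given a solution from $(t,\mu)$, set
\[
p=\nabla\phi,\qquad w=1+C_1(1+T-s)-\phi,\qquad\widehat H=H(\rho,p)+C_1,\qquad\Lambda=(B(\rho,p),p)-(H(\rho,p),\rho).
\]
Then $p=-\nabla w$, $\widehat H\ge0$, $\Lambda\ge-C_1$, $1\le w(T)\le1+2C_1$, and
\begin{equation}\label{weq}
-\dot w=\Delta w+\widehat H,\qquad\frac d{ds}(w,\rho)=\Lambda-C_1 .
\end{equation}

\subsection{Existence from boundary data}\label{sec:exist}

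\begin{lemma}[Bounds after the initial time]\label{lem:after}
For $t<s\le T$,
\begin{equation}\label{wbounds}
(w(s),\rho(s))+\int_t^T(\Lambda+C_1)\le C,\qquad
1\le w_i(s)\le C\Big(\sum_j\mu_j(s-t)^{\dist(i,j)}\Big)^{-1}\le\frac C{(s-t)^D}.
\end{equation}
For each $\delta>0$, the restriction of $(\phi,\rho)$ to $[t+\delta,T]$ takes values in a compact subset of $\R^n\times\cP_0$ that is independent of $(t,\mu)$.
\end{lemma}

\begin{proof}
The first identity in \eqref{weq} gives $w(s')\ge P_{s-s'}w(s)$ for $t<s'\le s$. In particular $w\ge1$. Integrating the second identity gives the first bound in \eqref{wbounds}. Therefore
\[
(w(s),P_{s-s'}\rho(s'))\le(w(s'),\rho(s'))\le C .
\]
Letting $s'\downarrow t$, we find $w_i(s)\le C/(P_{s-t}\mu)_i$. Theorem \ref{thm:int} with $A=0$ completes the proof of \eqref{wbounds}.

It follows that $\|p\|\le R:=C\delta^{-D}$ on $[t+\delta/2,T]$. Theorem \ref{thm:int}, applied from time $t+\delta/2$ with $\eta=\eta_R$, gives $\rho\ge c_\delta>0$ on $[t+\delta,T]$.
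\end{proof}

These bounds do not prevent $\rho$ from moving a fixed distance in an arbitrarily short time. Monotonicity does.

\begin{lemma}[Uniform integrability of the flux]\label{lem:attain}
For all $R\ge1$ and $t<s\le T$,
\[
\int_t^s\|B(\rho,p)\|\le\frac CR+C_R\sqrt{s-t}.
\]
\end{lemma}

\begin{proof}
Let $\beta=1/(2D)$. At each time define $\nu\in\cP_0$ by
\[
\nu_i=Z^{-1}w_i^{-1-\beta},\qquad Z=\sum_jw_j^{-1-\beta}.
\]
Since $1\le\min_jw_j\le(w,\rho)\le C$, we have $c\le Z\le n$. Write $B=B(\rho,p)$ and $H=H(\rho,p)$. Choose $q\in\bS$ with $\|q\|=R$ and $(q,B)=R\|B\|$, and set $\bar B=B(\nu,q)$ and $\bar H=H(\nu,q)$. Expanding \eqref{mono} for the points $(\rho,p)$ and $(\nu,q)$ gives
\begin{equation}\label{test}
R\|B\|\le\Lambda+(\nu,H)+(\rho,\bar H)-(\nu,\bar H)+(q,\bar B)-(p,\bar B).
\end{equation}

By (H2), $|(q,\bar B)|\le C_R$. By (H1), $-C_1\le(\nu,\bar H)\le C_R$ and $\bar H_i\le C_R/\nu_i$. Hence \eqref{wbounds} gives
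\[
(\rho,\bar H)\le C_R\,(\rho,w^{1+\beta})\le C_R|w|^\beta\le C_R(s-t)^{-1/2}.
\]

To estimate the last term of \eqref{test}, consider an edge with $w_i\le w_j$. Then $\nu_j\le\nu_i$, and
\[
|p^{ij}\bar B^{ij}|\le C\nu_iw_j\,\eta_R\big((w_i/w_j)^{1+\beta}\big).
\]
Since $\eta_R$ vanishes at $0$, there is $L_R$ such that this is at most $\nu_iw_j$ when $w_j\ge L_Rw_i$. When $w_j<L_Rw_i$ it is at most $C_R\nu_iw_i\le C_R$. Altogether,
\[
R\|B\|\le(\Lambda+C_1)+C\sum_iw_i^{-1-\beta}\Big(\widehat H_i+\sum_{j\sim i}\omega_{ij}w_j\Big)+C_R(s-t)^{-1/2},
\]
where $C$ does not depend on $R$.

The first term has bounded integral by \eqref{wbounds}. So does the second, because $0<w_i^{-\beta}\le1$ and, by \eqref{weq},
\[
w_i^{-1-\beta}\Big(\widehat H_i+\sum_{j\sim i}\omega_{ij}w_j\Big)=\frac1\beta\frac d{ds}w_i^{-\beta}+w_i^{-\beta}\sum_{j\sim i}\omega_{ij}.
\]
Both terms are nonnegative. Integrating over $(t,s)$ and dividing by $R$ proves the lemma.
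\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}{\rm(i)}]
The bounds on $\phi$ and the lower bound on $\rho$ are in Lemma \ref{lem:after}. Lemma \ref{lem:attain} gives
\begin{equation}\label{modulus}
|\rho(s)-\mu|\le C/R+C_R\sqrt{s-t}\qquad\text{for every }R\ge1,
\end{equation}
which provides $\varpi$.

Now let $(t_l,\mu^l)\to(t,\mu)\in[0,T)\times\cP$, and take a solution from each $(t_l,\mu^l)$. By Lemma \ref{lem:after}, the equations and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_{\rm loc}((t,T])$. The limit satisfies \eqref{modulus}, so it is a solution from $(t,\mu)$. Choosing $\mu^l\in\cP_0$ proves existence.
\end{proof}

\subsection{Uniqueness and continuous dependence}\label{sec:uniq}

\begin{lemma}[Growth of the master field]\label{lem:growth}
Under {\rm(E)} there is $\beta\in(0,1)$ such that $|u_i(t,\mu)|\le C\mu_i^{-\beta}$ on $[0,T]\times\cP_0$.
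\end{lemma}

\begin{proof}
Condition (E) persists when $\kappa$ decreases, so we may assume $\kappa\le1/(2D)$. Along the solution from $(t,\mu)$,
\[
\frac d{ds}(\rho,w^{1+\kappa})=\big(\rho,\,\Delta w^{1+\kappa}-(1+\kappa)w^\kappa\Delta w\big)+\frac12\sum_{\bE}B^{ij}p^{ij}\xi_{ij}-(1+\kappa)\sum_i\rho_i\widehat H_iw_i^\kappa .
\]
Here $\xi_{ij}$ is the divided difference of $r\mapsto r^{1+\kappa}$ at $w_i,w_j$, and
\[
\max(w_i,w_j)^\kappa\le\xi_{ij}\le(1+\kappa)|w|^\kappa .
\]
The first term on the right is nonnegative by convexity. By (E), the second is at least
\[
(1+\kappa)\sum_iw_i^\kappa\sum_{j\sim i}\pi_{ij}-C|w|^\kappa\ge(1+\kappa)\sum_i\rho_i\widehat H_iw_i^\kappa-C|w|^\kappa .
\]
Thus $\frac d{ds}(\rho,w^{1+\kappa})\ge-C(s-t)^{-1/2}$ by \eqref{wbounds}. Integration gives $(\mu,w(t)^{1+\kappa})\le C$, and the lemma follows with $\beta=1/(1+\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}{\rm(ii)}]
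Continuous dependence follows from uniqueness and the compactness argument above. For uniqueness it suffices to show that $(\rho,\nabla\phi)$ is determined by $(t,\mu)$, since $\phi$ is then recovered by integrating its equation from $T$.

\emph{The case {\rm(E)}.} Fix $\delta>0$ and $t<T-\delta$. For $\mu,\bar\mu\in\cP_0$, let $\mathsf d_t(\mu,\bar\mu)$ be the distance in $L^2(t+\delta,T)$ between the pairs $(\rho,\nabla\phi)$ issued from $(t,\mu)$ and $(t,\bar\mu)$. By \eqref{LL} and Lemma \ref{lem:after},
\begin{equation}\label{dLL}
\mathsf d_t(\mu,\bar\mu)^2\le C_\delta\big(u(t,\mu)-u(t,\bar\mu),\,\mu-\bar\mu\big).
\end{equation}
The points $\mu^\lambda=(1-\lambda)\mu+\lambda\bar\mu$ satisfy $\mu^\lambda_i\ge\min(\lambda,1-\lambda)\,|\mu_i-\bar\mu_i|$. Let $\lambda,\lambda'$ be consecutive terms of the sequence $\dots,\frac18,\frac14,\frac12,\frac34,\frac78,\dots$, with $|\lambda-\lambda'|=2^{-l}$. Both are at distance at least $2^{-l}$ from $\{0,1\}$. Hence \eqref{dLL} and Lemma \ref{lem:growth} give
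\[
\mathsf d_t(\mu^\lambda,\mu^{\lambda'})^2\le C_\delta\big(2^{-l}|\mu-\bar\mu|\big)^{1-\beta}.
\]
We sum the square roots, using continuous dependence in $\cP_0$ at the two ends of the segment. This yields
\[
\mathsf d_t(\mu,\bar\mu)\le C_\delta|\mu-\bar\mu|^{(1-\beta)/2},
\]
uniformly in $t$ and in $\mu,\bar\mu\in\cP_0$. If $(\phi,\rho)$ and $(\bar\phi,\bar\rho)$ are two solutions from the same $(t,\mu)$, then $\mathsf d_s(\rho(s),\bar\rho(s))\to0$ as $s\downarrow t$. Since $\delta$ is arbitrary, $(\rho,\nabla\phi)=(\bar\rho,\nabla\bar\phi)$.

\emph{The potential case.} Here $H=D_\mu\mathcal H(\mu,-p)+D\mathcal F$, $B=-D_p\mathcal H(\mu,-p)$ and $g=D\cU_T$, where $\mathcal H$ is the Legendre transform of a Lagrangian $\mathcal L$, under the assumptions of \cite[Section 4.1]{GMWZ}. In particular $\mathcal L(\mu,m)\ge c\|m\|^{p_0}-C$ with $p_0>1$, and $\mathcal F,\cU_T$ are continuous on $\cP$. Let $\cU(t,\mu)$ be the infimum of
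\[
\int_t^T\big(\mathcal L(\rho,m+\nabla\rho)-\mathcal F(\rho)\big)\,ds+\cU_T(\rho(T))
\]
over curves $\rho$ in $\cP$ and $m\in L^{p_0}$ with $\dot\rho+\nabla\cdot m=0$ and $\rho(t)=\mu$. By \cite[Proposition 4.3]{GMWZ}, $\cU$ is bounded and convex in $\mu$, and there is a unique minimizer for every $\mu\in\cP$. By \cite[Theorem 1.3]{GMWZ}, for $\mu\in\cP_0$ this minimizer is $(\rho,-B(\rho,\nabla\phi)-\nabla\rho)$.

Let $(\phi,\rho)$ be a solution from $(t,\mu)$ and set $m=-B(\rho,\nabla\phi)-\nabla\rho$. For $s>t$, the cost of $(\rho,m)$ on $[s,T]$ equals $\cU(s,\rho(s))$. Delaying the minimizer for $(t,\mu)$ by $s-t$ and stopping it at time $T$ shows that $\cU(s,\mu)\le\cU(t,\mu)+o(1)$ as $s\downarrow t$. Since $\rho(s)\to\mu$, we can write $\rho(s)=(1-\lambda_s)\mu+\lambda_s\nu_s$ with $\nu_s\in\cP$ and $\lambda_s\to0$. Convexity and boundedness of $\cU$ now give
\[
\limsup_{s\downarrow t}\cU(s,\rho(s))\le\cU(t,\mu).
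\]
By monotone convergence and the coercivity of $\mathcal L$, the pair $(\rho,m)$ is a competitor on $[t,T]$ with cost at most $\cU(t,\mu)$. It is therefore the unique minimizer. This determines $\rho$ and $\nabla\phi=-D_m\mathcal L(\rho,m+\nabla\rho)$.
\end{proof}

\subsection{An unbounded master field}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $D=33$ and $\ell(s)=\log(1/s)$. In this proof all constants are absolute and $T$ is small. For the solution from $(\delta,\mu^\delta)$, now set $w=-\phi$, $q=w_D-w_{D-1}$, $x=\rho_D$ and $y=\rho_{D-1}$. The equations are
\[
-\dot w_i=\Delta w_i+\frac12\sum_{j\sim i}\vartheta(\rho_j/\rho_i)(w_i-w_j)^2-\rho_i,\qquad
\dot\rho_i=\Delta\rho_i+\sum_{j\sim i}\theta(\rho_i,\rho_j)(w_i-w_j),
\]
with $w(T)=\ell(T)^2e_D$. Consider the inequalities
\begin{equation}\label{boot}
\max_{i<D}|w_i(s)|\le\tfrac14,\qquad2\ell(s)\le q(s)\le s^{-1/4}\qquad\text{for all }s\in[\delta,T].
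\end{equation}
They hold strictly when $\delta=T$. We show that whenever they hold, they hold strictly and $q\ge\ell^2/e$. By continuous dependence on $\delta$, they then hold for every $\delta\in(0,T]$, and the theorem follows.

\emph{The density.} By \eqref{boot} and $\theta(r,s)\le(r+s)/2$,
\[
\dot\rho_i\le2(\rho_{i-1}+\rho_{i+1})\quad(0<i<D),\qquad\dot x\le2s^{-1/4}(x+y).
\]
Also $\rho_0\le1$. The functions $(3s)^i$ for $i<D$, together with $3^Ds^{D-1/4}$, form a supersolution of this cooperative system and dominate $\mu^\delta$ at $s=\delta$. They therefore dominate $\rho$. Inserting these bounds in the equation gives $\rho_0\ge\frac12$ and
\[
\dot\rho_i\ge\tfrac34\rho_{i-1}-Cs^{i-1/2}\qquad(0<i\le D).
\]
Since $\rho_i(\delta)\ge\delta^i/2$, induction on $i$ yields
\begin{equation}\label{sizes}
cs^i\le\rho_i\le Cs^i\quad(i<D),\qquad cs^D\le x\le Cs^{D-1/4}.
\end{equation}
In particular $L:=\log(y/x)$ lies in $[\ell/2,2\ell]$.

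\emph{The values $w_i$ for $i<D$.} By \eqref{vartheta} and \eqref{sizes}, $\vartheta(\rho_j/\rho_i)\le C/(s\ell^2)$ for adjacent $i,j<D$. Moreover $\vartheta(x/y)q^2\le s^{-1/2}$. Hence $|\dot w_i|\le C/(s\ell^2)$ for $i<D$, and so $|w_i|\le C/\ell(T)<\frac14$.

\emph{The last edge.} We now have
\[
-\frac{\dot q}q=\frac12\vartheta(y/x)\,q+O\Big(\frac1{s\ell^2}\Big),\qquad\dot x=(y-x)\Big(1+\frac qL\Big).
\]
By \eqref{vartheta}, $\vartheta(y/x)$ lies between $\frac12$ and $1$ times $(y-x)/(xL^2)$. Since $q\ge L$, it follows that
\[
\frac1{16}\,\frac{\dot x}{x\ell}\le\frac12\vartheta(y/x)\,q\le\frac{\dot x}{x\ell}.
\]
Write $x=e^{-\zeta\ell}$. Then $32\le\zeta\le34$ by \eqref{sizes}, and $\dot x/(x\ell)=-\dot\zeta-\zeta\dot\ell/\ell$. With $\lambda=\log(\ell(s)/\ell(T))$ we obtain
\[
32\lambda-2\le\int_s^T\frac{\dot x}{x\ell}\le34\lambda+2,\qquad\text{hence}\qquad2\lambda-1\le\log\frac{q(s)}{q(T)}\le34\lambda+3 .
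\]
As $q(T)=\ell(T)^2$, this gives $2\ell<\ell^2/e\le q\le e^3\ell^{34}<s^{-1/4}$.
\end{proof}

\section{Mesh-uniform estimates on the discrete torus}\label{sec:torus}

In this section $\G=\T^d_h$. Constants are independent of $h$, $t$ and $\mu$ unless indicated.

\subsection{Ratios of neighboring masses}

\begin{lemma}[The discrete heat flow]\label{lem:heat}
For $\sigma>0$ and $\mu\in\cP$ we have $\cR(P_\sigma\mu)\le\min\{\cR(\mu),\,2+h/\sigma\}$. For $0<\sigma\le T$,
\begin{equation}\label{smoothing}
|P_\sigma v|+|\nabla P_\sigma v|\le C\min\big\{(\sigma+h^2)^{-1/2}|v|,\ \sigma^{-(d+1)/2}\|v\|_1\big\}.
\end{equation}
Moreover, $P_\sigma\nabla\cdot$ has norm at most $C\sigma^{-1/2}$ on both $L^1$ and $L^\infty$.
\end{lemma}

\begin{proof}
The bound by $\cR(\mu)$ holds because $P_\sigma$ is positive and commutes with translations.

The kernel of $P_\sigma$ is a product of $d$ copies of the periodization modulo $N$ of $b_j=e^{-\tau}I_j(\tau)$, where $\tau=2\sigma/h^2$ and $I_j$ is the modified Bessel function. The sequence $b_j$ is even, decreases in $|j|$, has sum $1$, and satisfies
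\[
b_{j-1}-b_{j+1}=\frac{2j}\tau\,b_j,\qquad b_0\le C(1+\tau)^{-1/2}.
\]
Thus $b_{j\pm1}\le(1+h/\sigma)b_j$ for $|j|\le N$, while $b_{j\pm1}\le b_{j-N\operatorname{sgn}j}$ for $|j|>N$. The map $j\mapsto j-N\operatorname{sgn}j$ is injective on $\{|j|>N\}$ and preserves residues modulo $N$. Summing over a residue class shows that neighboring values of the kernel have ratio at most $2+h/\sigma$. The same then holds for $P_\sigma\mu$.

Next, $\sum_j|b_{j+1}-b_j|=2b_0$. This bounds the $\ell^1$ norm of each difference quotient of the kernel by $C(\sigma+h^2)^{-1/2}$, which gives the first bound in \eqref{smoothing} and the last assertion. By monotonicity, the periodization of $b$ is at most $2b_0+h$, so
\begin{equation}\label{ultra}
|P_\sigma v|\le C\sigma^{-d/2}\|v\|_1 .
\end{equation}
The second bound in \eqref{smoothing} follows by writing $P_\sigma=P_{\sigma/2}P_{\sigma/2}$.
\end{proof}

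\begin{lemma}[The defect of the logarithmic mean]\label{lem:defect}
Let $M\ge1$ and $hM\le\frac12$. Let $\rho\in C([0,T'];\cP)\cap C^1((0,T'];\cP_0)$, with $T'\le T$, solve \eqref{cont} with $|A^{xy}|\le M(\rho_x+\rho_y)$. Set
\[
\varepsilon_x=\sum_{y\sim x}\big|\vartheta(\rho_y/\rho_x)-\tfrac12\big|.
\]
Then, with $C$ depending only on $d$, $T$ and $M$,
\begin{gather}
\cR(\rho(s))\le C\min\{\cR(\mu),\,1+h/s\},\label{ratio}\\
\int_0^s|\varepsilon|\le\frac{Ch}{1+\log(h/s)}\quad(s\le h).\label{layer}
\end{gather}
If $|\cE_x(s)|\le M\varepsilon_x(s)$ for all $x$ and $s$, then $\chi(s)=\int_s^{T'}P_{\sigma-s}\cE(\sigma)\,d\sigma$ satisfies
\begin{equation}\label{chi}
|\chi(s)|+|\nabla\chi(s)|\le\frac C{\log(1/h)},\qquad0\le s\le T'.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: ratios.} Put $\kappa=hM$. The bound on $A$ gives $|\dot\rho_x-\Delta\rho_x|\le\kappa(\Delta\rho_x+4dh^{-2}\rho_x)$. By comparison,
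\[
e^{-4dMs/h}P_{(1-\kappa)s}\mu\le\rho(s)\le e^{4dMs/h}P_{(1+\kappa)s}\mu .
\]
Let $s\le h$. For $\sigma\le\frac32h$, Lemma \ref{lem:heat} gives
\[
\partial_\sigma\log(P_\sigma\mu)_x\le2dh^{-2}\cR(P_\sigma\mu)\le\frac{8d}{h\sigma}.
\]
Since $\log\frac{1+\kappa}{1-\kappa}\le4\kappa$, we obtain $P_{(1+\kappa)s}\mu\le e^{32dM}P_{(1-\kappa)s}\mu$. So $\rho(s)$ is comparable to $P_{(1-\kappa)s}\mu$, and \eqref{ratio} follows from Lemma \ref{lem:heat}. For $s>h$, apply this on $[s-h,s]$ to get $\cR(\rho(s))\le C$.

By \eqref{vartheta} and \eqref{ratio},
\begin{equation}\label{epsbound}
|\varepsilon(s)|\le\frac{C\,h/s}{(1+\log(h/s))^2}\quad(s\le h),\qquad|\varepsilon(s)|\le C\quad(s\ge h).
\end{equation}
Integrating gives \eqref{layer}.

\emph{Step 2: the logarithmic estimate.} Suppose that $T'>h$, and set $z_{xy}=|\rho_x-\rho_y|/\sqrt{\rho_x\rho_y}$. For $s\ge h$ we have $\rho_x+\rho_y\le C\sqrt{\rho_x\rho_y}$ on edges. Testing \eqref{cont} against $1/\rho$ gives
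\[
\frac d{ds}\,h^d\sum_x\log\rho_x\ge\frac{h^d}2\sum_{\bE}\Big(\frac{z_{xy}^2}{h^2}-C\,\frac{z_{xy}}h\Big)\ge\frac{h^{d-2}}4\sum_{\bE}z_{xy}^2-C .
\]
The sum $h^d\sum_x\log\rho_x$ is nonpositive. At time $h$ it is at least $-C/h$, because $\max_x\rho_x\ge h^d$, $\cR(\rho(h))\le C$, and the diameter is at most $d/h$. Hence $\int_h^{T'}h^d\sum_{\bE}z_{xy}^2\le Ch$. For $s\ge h$ we also have $\varepsilon_x\le C\sum_{y\sim x}z_{xy}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_h^{T'}\|\varepsilon\|_1\le C\sqrt h .
\end{equation}

\emph{Step 3: proof of \eqref{chi}.} Let $\delta=h^{1/(d+2)}$. We split the range of $\sigma$ in the definition of $\chi(s)$ into four parts and use \eqref{smoothing} on each.
\begin{itemize}
\item The part $\sigma\le h^{5/4}$ contributes at most $Ch^{-1}\int_0^{h^{5/4}}|\varepsilon|\le C/\log(1/h)$, by \eqref{layer}.
\item The part $h^{5/4}<\sigma\le h$ contributes at most $Ch^{-1/4}h^{1/2}$, by \eqref{epsbound}.
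\item The part $h<\sigma\le s+\delta$ contributes at most $C\sqrt\delta$, by \eqref{epsbound}.
\item The rest contributes at most $C\delta^{-(d+1)/2}\sqrt h=C\sqrt\delta$, by \eqref{L1}.
\end{itemize}
Adding these bounds proves \eqref{chi}.
\end{proof}

\subsection{The gradient estimate}

\begin{proposition}[Self-improvement of the gradient bound]\label{prop:grad}
Under {\rm(T)} there are $M>\max(C_0,2)$ and $h_0,K>0$ with the following property. If $h\le h_0$, $\mu\in\cP_0$, and the solution from $(t,\mu)$ satisfies $|\nabla\phi|\le M$ on $[t,T]$, then $|\phi|\le K+1$ and $|\nabla\phi|\le M/2+1$ on $[t,T]$.
\end{proposition}

\begin{proof}
We choose $M$ at the end, and $h_0$ after $M$.

\emph{Step 1: reduction to a monotone scheme.} Define
\[
\cN[v]_x=\Delta v_x-\frac12\sum_{y\sim x}k_{xy}\big((\nabla v)^{xy}\big),\qquad
\cE_x=-\sum_{y\sim x}\Big(\vartheta(\rho_y/\rho_x)-\frac12\Big)k_{xy}\big((\nabla\phi)^{xy}\big).
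\]
Then $-\dot\phi=\cN[\phi]+f(\rho)+\cE$. Let $\chi$ solve $-\dot\chi=\Delta\chi+\cE$ with $\chi(T)=0$, and put $\psi=\phi-\chi$. Since $|B^{xy}|\le C_M(\rho_x+\rho_y)$ and $|\cE_x|\le C_M\varepsilon_x$, Lemma \ref{lem:defect} applies after a translation in time. It gives
\begin{equation}\label{psi}
|\chi|+|\nabla\chi|\le\frac{C_M}{\log(1/h)},\qquad-\dot\psi=\cN[\psi]+\tilde f,\qquad|\tilde f-f(\rho)|\le\frac{C_M}{\log(1/h)} .
\end{equation}
For small $h$ we thus have $|\chi|+|\nabla\chi|\le1$, $|\tilde f|\le C_0+1$ and $|\nabla\psi|\le M+1$.

We can write
\[
\cN[\psi]_x=\sum_a\Big(\Gamma_a^+\big(x,\partial_a^h\psi(x)\big)+\Gamma_a^-\big(x,\partial^h_a\psi(x-he_a)\big)\Big),\qquad
\Gamma_a^\pm(x,p)=\pm\frac ph-\frac12k_a\big(x\pm\tfrac h2e_a,p\big).
\]
For small $h$, $\Gamma_a^+$ is increasing and $\Gamma_a^-$ is decreasing on $\{|p|\le M+1\}$. Hence $\cN[\psi]\le\cN[0]$ at a spatial maximum of $\psi$, and $\cN[\psi]\ge\cN[0]$ at a spatial minimum. Therefore
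\[
|\psi|\le K:=C_0+T\Big(C_0+1+d\max_{a,x}k_a(x,0)\Big),
\]
and $K$ does not depend on $M$.

\emph{Step 2: doubling of variables.} Let $L=M/2$, where $M\ge4C_0$. For small $h$ we can choose $r_0\in h\mathbb N\cap[5K/L,6K/L]$. Set $\zeta(r)=Lr-Lr^2/(2r_0)$. Fix a direction $a$, and suppose that
\[
\psi(s,x+re_a)-\psi(s,x)-\zeta(r),\qquad s\in[t,T],\quad x\in\T^d_h,\quad r\in\{0,h,\dots,r_0\},
\]
has a positive maximum, attained at $(s,x,r)$. Since $\zeta(r)\ge C_0r$ and $\zeta(r_0)>2K$, we have $s<T$ and $0<r<r_0$. Put $y=x+re_a$. Maximality in $s$ and \eqref{psi} give
\begin{equation}\label{atmax}
0\le\cN[\psi]_y-\cN[\psi]_x+2(C_0+1).
\end{equation}

For $b\neq a$, translating both points by $\pm he_b$ gives
\[
\partial_b^h\psi(y)\le\partial_b^h\psi(x),\qquad\partial_b^h\psi(y-he_b)\ge\partial_b^h\psi(x-he_b).
\]
By the monotonicity of $\Gamma_b^\pm$ and (T), direction $b$ contributes at most $Cr(1+M^\gamma)$ to \eqref{atmax}. Here and below $C$ is independent of $M$.

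For direction $a$, let $p_\pm=\pm(\zeta(r\pm h)-\zeta(r))/h$. Then $p_\pm\in[0,L]$ and $p_+-p_-=-hL/r_0$. Moving one point at a time by $\pm he_a$ gives
\[
\partial_a^h\psi(y)\le p_+,\qquad\partial_a^h\psi(y-he_a)\ge p_-,\qquad\partial_a^h\psi(x)\ge p_-,\qquad\partial_a^h\psi(x-he_a)\le p_+ .
\]
So direction $a$ contributes at most
\[
\big[\Gamma_a^+(y,p_+)-\Gamma_a^-(x,p_+)\big]+\big[\Gamma_a^-(y,p_-)-\Gamma_a^+(x,p_-)\big]\le-\frac{2L}{r_0}+Cr(1+M^\gamma).
\]
In each bracket, $k_a$ is evaluated at the same momentum and at two points at most $2r$ apart.

Inserting these bounds in \eqref{atmax}, we find
\[
\frac{M^2}{12K}\le\frac{CK}M(1+M^\gamma)+2(C_0+1).
\]
Since $\gamma<3$, we can fix $M$ so large that this is false. The maximum is then nonpositive, and $r=h$ gives $\partial_a^h\psi\le L$. The reflection $x_a\mapsto-x_a$ preserves the hypotheses, so $\partial_a^h\psi\ge-L$ as well. Hence $|\nabla\phi|\le M/2+1$.
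\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Fix $h\le h_0$ and $\mu\in\cP_0$. The maximum of $|\nabla\phi|$ along the solution from $(t,\mu)$ is a continuous function of $t\in[0,T]$. It is at most $C_0<M$ at $t=T$, and by Proposition \ref{prop:grad} it never equals $M$. So it is always less than $M$, and $|\phi|\le K+1$.

Now let $\mu\in\cP$. A solution exists by Theorem \ref{thm:closed}(i). On $[s,T]$, any solution coincides with the one from the interior point $(s,\rho(s))$, so it obeys the same bounds. Lemma \ref{lem:defect} then gives the rest of \eqref{uniform}. For two solutions from $(t,\mu)$, the right side of \eqref{LL} tends to $0$ as $s\downarrow t$, because $\phi$ and $\bar\phi$ are bounded. This proves uniqueness.

Finally, $|\dot\phi|\le C_h(1+|\varepsilon|)$. By \eqref{layer} and \eqref{epsbound}, $u(t,\mu):=\lim_{s\downarrow t}\phi(s)$ exists, and the limit is uniform in $(t,\mu)$. Also $u(t,\mu)\to g(\mu)$ uniformly as $t\uparrow T$. By compactness and uniqueness, as in Section \ref{sec:closed}, $\phi(s)$ is continuous in $(s,t,\mu)$ for $s>t$. Hence $u$ is continuous on $[0,T]\times\cP$.
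\end{proof}

\subsection{The continuum limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(i) \emph{Uniqueness.} The drift of a solution of \eqref{limit} is bounded. Hence, locally in $(0,T]$, $m$ is bounded and belongs to $L^2_sH^1_x$. The Lasry--Lions computation \cite{LL} is therefore valid on $[s,T]$ for any two solutions. Its boundary term $\int(\Phi-\bar\Phi)(s)\,d(m-\bar m)(s)$ tends to $0$ as $s\downarrow0$. Strict convexity of the $k_a$ gives $\nabla\Phi=\nabla\bar\Phi$ a.e.\ on $\{m+\bar m>0\}$. So $m$ and $\bar m$ solve the same linear equation with bounded drift, and $m=\bar m$. Then $\Phi-\bar\Phi$ solves a homogeneous linear equation with bounded drift and zero terminal value, and vanishes.

\emph{Compactness.} Regard grid functions as piecewise constant on $\T^d$, and set $m^h=h^{-d}\rho^h$. The decomposition $\phi^h=\psi^h+\chi^h$ of \eqref{psi} is valid for all $\mu^h\in\cP$, since Lemma \ref{lem:defect} allows boundary data. The functions $\chi^h$ and $\nabla\chi^h$ tend to $0$ uniformly, while $\psi^h$, $\nabla\psi^h$ and $\dot\psi^h+\Delta\psi^h$ are bounded. Duhamel's formula, Lemma \ref{lem:heat} and the bound $|P_\delta v-v|\le C\sqrt\delta\,|\nabla v|$ give
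\begin{gather}
|\psi^h(s)-\psi^h(s+\delta)|+|\nabla\psi^h(s)-\nabla P_\delta\psi^h(s+\delta)|\le C\sqrt\delta,\label{duh1}\\
\|m^h(s)-P_\delta m^h(s-\delta)\|_1\le C\sqrt\delta.\label{duh2}
\end{gather}
Tested against a smooth function, $\rho^h$ is Lipschitz in time, uniformly in $h$. Along a subsequence, therefore, $\psi^h\to\Phi$ uniformly and $\rho^h\to m$ in $C([0,T];\cP(\T^d))$.

For fixed $\delta>0$, the normalized kernel of $P_\delta$ and its difference quotients converge uniformly to the heat kernel of $\T^d$ and its derivatives, as one sees from their Fourier series. By \eqref{duh1}, $\partial_a^h\psi^h$ is then uniformly Cauchy on compact subsets of $[0,T)\times\T^d$. By \eqref{duh2}, $m^h(s)$ is Cauchy in $L^1$ for each $s>0$. Since $\theta$ lies between its arguments, $\theta(m^h(s,\cdot),m^h(s,\cdot+he_a))\to m(s)$ in $L^1$ as well.

We can now pass to the limit in the weak forms of \eqref{psi} and of the equation for $\rho^h$. Thus $(\Phi,m)$ solves \eqref{limit}. By uniqueness, the whole family converges.

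(ii) Choose a bounded $\tilde f_0\in C^1$ with $\tilde f_0'>0$ and $\tilde f_0=f_0$ on $[0,\|m\|_\infty+1]$. The given pair $(\Phi,m)$ also solves \eqref{limit} with $\tilde f_0$. By (i), it is the limit of the discrete solutions with coupling $\tilde f_0$. Their densities $\tilde m^h$ satisfy
\[
|\tilde m^h(s)|\le|\tilde m^h(0)|+C\int_0^s(s-\sigma)^{-1/2}|\tilde m^h(\sigma)|\,d\sigma,
\]
so they are uniformly bounded by Gronwall's lemma. Hence \eqref{duh2} holds for $\tilde m^h$ in the maximum norm. We use it with a fixed $\delta$ when $s\ge\delta$. When $s<\delta$ we use it with $\delta$ replaced by $s$, together with the uniform convergence of the initial densities to the continuous function $m_0$. This shows that $\tilde m^h\to m$ uniformly.

For small $h$, then, $\tilde m^h\le\|m\|_\infty+1$, and these pairs solve the discrete system with the original $f_0$. By uniqueness for interior data they are $(\phi^h,\rho^h)$. Theorem \ref{thm:torus}, applied with $\tilde f_0$, gives \eqref{uniform}.
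\end{proof}

\section{Admissibility of the Markov chain equilibria}\label{sec:nash}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
On the torus, \eqref{rates} reads
\begin{equation}\label{Qtorus}
h^2Q^{xy}=1+h\,\vartheta(\rho_y/\rho_x)\,k'_{xy}\big((\nabla\phi)^{xy}\big).
\end{equation}
By \eqref{uniform}, the last factor is bounded in absolute value by a constant $C_3$. Put $\Lambda_h=h^{-1}\log^2h$. By \eqref{vartheta},
\begin{equation}\label{crit}
\lim_{h\to0}h\,\vartheta(\lambda\Lambda_h)=\lambda\qquad\text{for every }\lambda>0 .
\end{equation}
Since $\vartheta$ is increasing, for small $h$ we get $h^2Q^{xy}(s)\ge\frac12$ whenever $\cR(\rho(s))\le\Lambda_h/(4C_3)$. By \eqref{uniform}, this condition holds for all $s$ if $\cR(\mu)\le c\Lambda_h$ with $c$ small. It holds for all $\mu$ if $s\ge Ch/\Lambda_h$ with $C$ large. This proves (i) and (ii).

For optimality, choose $x_0$ and $a$ such that $b:=\partial_pk_a(x_0,\partial_a\Phi(0,x_0))\ne0$, and fix $\lambda>3/|b|$. Take grid points $x^h\to x_0$ and grid measures $\nu^h\to m_0$. The measures $P_h\nu^h$ also converge to $m_0$. They satisfy $\cR(P_h\nu^h)\le3$ by Lemma \ref{lem:heat}, and their largest atom tends to $0$ by \eqref{ultra}.

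Let $\mu^h$ be obtained from $P_h\nu^h$ by dividing the mass at $x^h$ by $\lambda\Lambda_h$ and renormalizing. Then $\mu^h\to m_0$, $\cR(\mu^h)\le3\lambda\Lambda_h$, and $\mu^h_y/\mu^h_{x^h}\ge\lambda\Lambda_h/3$ for all $y\sim x^h$. By Theorem \ref{thm:limit}(i), at $s=0$ and for $y=x^h\pm he_a$,
\[
k'_{x^hy}\big((\nabla\phi^h)^{x^hy}\big)\to\mp b .
\]
For one of these two neighbors, \eqref{Qtorus} and \eqref{crit} give
\[
\limsup_{h\to0}h^2Q^{x^hy}(0)\le1-\lambda|b|/3<0 .\qedhere
\]
\end{proof}

\end{document}
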